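\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Clo{{\rm Clo}}
\def\id{{\rm id}}
\def\Set{{\rm Set}}
\def\Aff{{\rm Aff}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\newcommand{\ie}{{\it i.e.\/}\ }

\title{A Wedderburn--Artin theorem for varieties of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article determines all varieties of algebras, in the sense of universal algebra, in which every algebra is projective. The signature is finitary and otherwise arbitrary. Up to term equivalence these varieties are the finite products of matrix powers of the variety of sets, matrix powers of the variety of pointed sets, and affine varieties attached to a semisimple ring and a left ideal. The result contains both the structure theorem for rings whose modules are all projective and Givant's description of the varieties whose algebras are all free. We also prove that it suffices to test projectivity on algebras with at most $\aleph_1$ generators, and that $\aleph_1$ cannot be replaced by $\aleph_0$. The main tool is a substitute for subtraction: projectivity forces every relation defined by a primitive positive formula to be rectangular.
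\end{abstract}

\tableofcontents

\section{Introduction}

This article answers the following question: \emph{in which varieties of algebras is every algebra projective?} Equivalently, in which varieties does every surjective homomorphism have a section? Algebras are always assumed to be non-empty and their operations to be finitary. No bound is placed on the number of operations.

For the variety of modules over a ring $R$ the answer is given by the theory of Wedderburn and Artin: $R$ must be semisimple, \ie a finite product of matrix rings over division rings. The question has since been answered within other families of varieties. All acts over a monoid are projective only when the monoid is trivial (see \cite{KKM}), and all semimodules over a semiring are projective only when the semiring is a semisimple ring \cite{Ilin}. In each of these cases the form of the operations is known in advance.

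For arbitrary varieties, the closest earlier result concerns the stronger requirement that every algebra be \emph{free}. Givant \cite{Givant} proved that a non-trivial variety with this property is term equivalent to the variety of sets, of pointed sets, of vector spaces or of affine spaces over a division ring; see also Palyutin \cite{Palyutin}. Kearnes, Kiss and Szendrei \cite{KKS} showed that it is enough to assume that the finitely generated algebras are free. The corresponding question for projective algebras was raised by Campion \cite{Campion}, and we are not aware of an earlier answer.

Three families of examples are at hand. The first two are the matrix powers $\Set^{[n]}$ and $\Set_*^{[n]}$ of the varieties of sets and of pointed sets. Their algebras are the powers $X^n$ of a set or a pointed set $X$. The third family interpolates between modules and affine spaces.

\begin{defn}\label{def aff}
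Let $R$ be a ring and $J\subset R$ a left ideal. We denote by $\Aff(R,J)$ the variety whose term operations are the linear forms
\begin{equation}\label{linear forms}
r_1x_1+\cdots+r_mx_m,\qquad r_i\in R,\quad 1-(r_1+\cdots+r_m)\in J.
\end{equation}
\end{defn}

For $J=R$ one obtains left $R$-modules and for $J=0$ affine spaces over $R$. Further examples arise from the product $\otimes$ of varieties, recalled in \S\ref{sect clones}. For instance, $\Set\otimes\Set$ is the variety of rectangular bands. Our main result states that nothing else occurs.

\begin{thm}\label{main}
For a variety $\cV$ the following conditions are equivalent.\newline
$(i)$~Every algebra in $\cV$ is projective.\newline
$(ii)$~Every algebra in $\cV$ generated by at most $\aleph_1$ elements is projective.\newline
$(iii)$~$\cV$ is term equivalent to a variety of the form
\begin{equation}\label{normal form}
\Aff(R,J)\otimes \Set^{[n_1]}\otimes\cdots\otimes\Set^{[n_p]}\otimes
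\Set_*^{[m_1]}\otimes\cdots\otimes\Set_*^{[m_q]},
\end{equation}
where $p,q\geq 0$, $R$ is a semisimple ring (possibly zero) and $J$ is a left ideal of $R$.
\end{thm}

The cardinal in $(ii)$ does not depend on the signature, and it is optimal (Example \ref{boolean}). In particular the theorem of \cite{KKS} on finitely generated algebras has no analogue for projectivity. Decompositions into an affine part and a combinatorial part are familiar from model theory: Hart, Starchenko and Valeriote \cite{HSV} obtained one for superstable varieties. Our proof is direct and uses neither that theorem nor the results on free algebras quoted above.

The classical argument for modules relies on subtraction at every step, in order to form kernels, complements and matrices. We replace subtraction by the following property.

\begin{thm}\label{rect intro}
Assume that $\cV$ fulfills condition $(ii)$ of Theorem \ref{main}. Then for every primitive positive formula $\phi(x,y)$, and all tuples $a,a',b,b'$ in an algebra of $\cV$, one has
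\begin{equation}\label{rect}
\phi(a,b)\ \&\ \phi(a,b')\ \&\ \phi(a',b)\ \Longrightarrow\ \phi(a',b').
\end{equation}
\end{thm}

In a module, \eqref{rect} holds because $(a',b')=(a',b)-(a,b)+(a,b')$. It also holds in sets, where no such identity is available. This property is known as normality in Palyutin's theory of Horn classes (cf.~\cite{Palyutin}). We derive it from projectivity by a free set argument of the type introduced by Kuratowski and Sierpi\'nski \cite{Kuratowski}.

In \S\ref{sect examples} we check that the varieties \eqref{normal form} have the required property. In \S\ref{sect rect} we prove Theorem \ref{rect intro} and show that the hypothesis survives the adjunction of a base point. In \S\ref{sect pointed} we treat pointed varieties. We decompose the free algebras into simple ones, prove the analogue of Schur's lemma and describe morphisms by matrices. In \S\ref{sect unpointed} we remove the base point and complete the proof of Theorem \ref{main}. Finally, in \S\ref{sect consequences} we recover Givant's theorem and show that the bound $\aleph_1$ is sharp.

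\section{The basic examples}\label{sect examples}

This section fixes the terminology and proves the implication $(iii)\Rightarrow(i)$ of Theorem \ref{main}. Projectivity always refers to surjective homomorphisms. Thus an algebra is projective if and only if it is a retract of a free algebra.

\subsection{Clones, products and matrix powers}\label{sect clones}

Let $\Clo_m(\cV)$, $m\geq 1$, be the set of terms in $m$ variables modulo the identities of $\cV$, \ie the underlying set of the free algebra on $m$ generators. Together with the variables and with substitution, these sets form the \emph{clone} $\Clo(\cV)$. Two varieties are \emph{term equivalent} if their clones are isomorphic. They then have the same algebras, up to the choice of the basic operations, and the same homomorphisms. We therefore specify varieties by their clones, as in Definition \ref{def aff}. The forms \eqref{linear forms} are stable under substitution because $J$ is a left ideal and
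$$
1-\sum r_is_i=\Big(1-\sum r_i\Big)+\sum r_i(1-s_i).
$$

We use two standard constructions, for which we refer to \cite{Taylor}.
\begin{enumerate}
\item The \emph{product} $\cV_1\otimes\cdots\otimes\cV_k$ is the variety with clone $\prod\Clo(\cV_i)$. Its algebras are, up to isomorphism, the products $\prod A_i$ with $A_i\in\cV_i$. Its homomorphisms are the products of homomorphisms. The empty product is the trivial variety.
\item The \emph{matrix power} $\cV^{[n]}$, $n\geq 1$, has as $m$-ary operations the $n$-tuples of $mn$-ary operations of $\cV$. Its algebras are, up to isomorphism, the powers $A^n$ with $A\in\cV$. Its homomorphisms are the maps $f\times\cdots\times f$, where $f$ is a homomorphism in $\cV$.
\end{enumerate}
Thus each coordinate of an operation of $\Set^{[n]}$ is one of the coordinates of one of the arguments. In $\Set_*^{[n]}$ it may also be the base point $0$. The $n$-th matrix power of the variety of left vector spaces over a division ring $D$ is the variety of left $M_n(D)$-modules.

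\subsection{Splitting of homomorphisms}

\begin{prop}\label{examples split}
In a variety of the form \eqref{normal form}, every surjective homomorphism has a section and every injective homomorphism has a retraction.
\end{prop}

\begin{proof}
Both statements hold for non-empty sets and for pointed sets. They pass to matrix powers and to finite products by the above description of homomorphisms. It remains to consider $\Aff(R,J)$.

Since $R$ is semisimple, one has $J=Re$ for an idempotent $e$. The clone contains the unary operation $z(y)=(1-e)y$. It also contains all linear forms whose coefficients have sum $1$. Hence each algebra $A$ is an affine space over $R$, and becomes an $R$-module once an origin is chosen. For a form \eqref{linear forms}, put $j=1-\sum r_i$. As $j(1-e)=0$, one has in the clone
$$
\sum r_ix_i=\sum r_ix_i+j\,z(y),
$$
where the right hand side is an affine combination of the $x_i$ and $z(y)$. Therefore, if the origin is taken in $z(A)$, every operation of $A$ is the corresponding linear combination in the module $A$.

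Let $f:A\to B$ be a homomorphism. Choose $o\in z(A)$, and take $o$ and $f(o)\in z(B)$ as origins. Then $f$ is linear, and every linear map $B\to A$ is a homomorphism. The conclusion follows from the semisimplicity of $R$.
\end{proof}

\section{Rectangularity}\label{sect rect}

From now on we write (P) for condition $(ii)$ of Theorem \ref{main}. In \S\ref{sect pp} we prove Theorem \ref{rect intro}, and in \S\ref{sect tc} we draw two consequences. In \S\ref{sect base point} we show that (P) is preserved when one adjoins a base point.

\subsection{Primitive positive relations}\label{sect pp}

A formula is \emph{primitive positive} if it has the form $\exists w\,\Sigma(x,y,w)$, where $\Sigma$ is a finite conjunction of equations. Here $x,y,w$ are finite tuples of variables, and homomorphisms are applied to tuples entry by entry.

\begin{proof}[Proof of Theorem \ref{rect intro}]
Write $\phi(x,y)=\exists w\,\Sigma(x,y,w)$. Let $A\in\cV$ and let $c,c',c''$ be tuples in $A$ such that
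$$
\Sigma(a,b,c),\qquad \Sigma(a',b,c'),\qquad \Sigma(a,b',c'').
$$
Choose disjoint sets $I$ and $K$ of cardinalities $\aleph_0$ and $\aleph_1$. Let $F$ be the free algebra on the entries of pairwise disjoint tuples of variables
$$
x_i\quad(i\in I),\qquad y_k\quad(k\in K),\qquad w_{ik}\quad(i\in I,\ k\in K).
$$
Thus each variable carries one or two indices. Let $q:F\to B$ be the quotient of $F$ by the relations $\Sigma(x_i,y_k,w_{ik})$, for all $i$ and $k$. By (P) the map $q$ has a section $s$. Put $e=sq$. Since $s$ preserves equations, one has in $F$
\begin{equation}\label{lifted}
\Sigma\big(e(x_i),e(y_k),e(w_{ik})\big)\qquad\forall i\in I,\ k\in K.
\end{equation}

Let $v_\emptyset:F\to A$ send every $x_i$ to $a$, every $y_k$ to $b$ and every $w_{ik}$ to $c$. For $i\in I$, define $v_i$ by changing $v_\emptyset$ only on the variables which carry the index $i$, as follows: $x_i\mapsto a'$ and $w_{ik}\mapsto c'$ for all $k$. For $k\in K$, define $v_k$ in the same way by $y_k\mapsto b'$ and $w_{ik}\mapsto c''$ for all $i$. These homomorphisms respect the relations of $B$, so they factor through $q$. Hence
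$$
v_ie=v_i,\qquad v_ke=v_k.
$$

Fix terms representing the tuples $e(x_i)$ and $e(y_k)$. Only countably many variables occur in the $e(x_i)$, $i\in I$, so there is an index $k\in K$ carried by none of them. Only finitely many variables occur in $e(y_k)$, so there is an index $i\in I$ carried by none of these. The maps $v_i$ and $v_k$ agree on the variables carrying neither $i$ nor $k$. We may thus choose $v:F\to A$ which agrees with $v_i$ on the variables not carrying $k$, and with $v_k$ on the variables not carrying $i$. Then
$$
v(e(x_i))=v_i(e(x_i))=a',\qquad v(e(y_k))=v_k(e(y_k))=b'.
$$
Applying $v$ to \eqref{lifted} gives $\phi(a',b')$.
\end{proof}

\subsection{The term condition and equalizers}\label{sect tc}

A unary polynomial of an algebra $A$ is a map $u\mapsto t(u,c)$, where $t$ is a term and $c$ is a tuple in $A$. An equivalence relation is a congruence if and only if it is preserved by all unary polynomials. The first statement below is the term condition of commutator theory, and the passage from it to the second is standard (see \cite{FM}).

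\begin{cor}\label{term condition}
Assume that $\cV$ fulfills {\rm (P)}.\newline
$(i)$~For every term $t$ and all tuples $a,b,c,d$ in an algebra of $\cV$ one has
$$
t(a,c)=t(a,d)\ \Longrightarrow\ t(b,c)=t(b,d).
$$
$(ii)$~Let $f,g:A\to C$ be homomorphisms in $\cV$. The set $\{u\in A\mid f(u)=g(u)\}$, if non-empty, is a class of a congruence of $A$.
\end{cor}

\begin{proof}
$(i)$~Let $\phi(x,(y,y'))$ be the equation $t(x,y)=t(x,y')$. It holds at $(a,(c,c))$, $(a,(c,d))$ and $(b,(c,c))$. By \eqref{rect} it holds at $(b,(c,d))$.\newline
$(ii)$~Let $\Delta\subset C\times C$ be the diagonal. Set $\xi\equiv\eta$ when $p(\xi)\in\Delta\Leftrightarrow p(\eta)\in\Delta$ for all unary polynomials $p$ of $C\times C$. This is a congruence, and $\Delta$ is a union of its classes. Every such $p$ is of the form $p(u,u')=(t(u,c),t(u',d))$. By $(i)$, if $p$ maps one element of $\Delta$ into $\Delta$, then it maps all of $\Delta$ into $\Delta$. Thus $\Delta$ is a single class. The inverse image of $\equiv$ under $(f,g):A\to C\times C$ is the required congruence.
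\end{proof}

\subsection{Adjoining a base point}\label{sect base point}

An element $o$ of an algebra is \emph{idempotent} if $\{o\}$ is a subalgebra. A variety is \emph{pointed} if it has a constant $0$ which is idempotent in every algebra. We let $\cV_*$ be the pointed variety of pairs $(A,0)$, where $A\in\cV$ and $0\in A$ is idempotent.

A section in $\cV$ of a pointed homomorphism need not preserve the base point. We overcome this by using infinitely many copies of the target.

\begin{prop}\label{pointing}
Assume that $\cV$ fulfills {\rm (P)}.\newline
$(i)$~There is a unary term $z$ of $\cV$ all of whose values are idempotent.\newline
$(ii)$~The variety $\cV_*$ fulfills {\rm (P)}.
\end{prop}

\begin{proof}
$(i)$~The one-element algebra is projective, so it embeds in the free algebra on one generator. Let $z$ represent its image.\newline
$(ii)$~Let $B\in\cV_*$ be generated by a set $Y$ of cardinality at most $\aleph_1$. We may assume that $0\in Y$, so that $Y$ also generates $B$ in $\cV$. Let $G$ be the free algebra of $\cV_*$ on $Y$, and $p:G\to B$ the canonical surjection.

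Let $C$ be the coproduct in $\cV_*$ of copies of $B$ indexed by $n\in\N$, with injections $\iota_n:B\to C$. Let $\rho_n:C\to B$ be the identity on the $n$-th copy and zero on the others. Let $F$ be the free algebra of $\cV$ on $Y\times\N$. The homomorphism $q:F\to C$, $(y,n)\mapsto\iota_n(y)$, is surjective, and by (P) it has a section $s$ in $\cV$. The element $s(0)$ is given by a term in finitely many variables. Choose $n$ such that none of them lies in $Y\times\{n\}$.

Define a homomorphism $r:F\to G$ in $\cV$ by sending $(y,n)$ to the generator $y$, and $(y,m)$ to the base point of $G$ for $m\neq n$. Then $pr=\rho_nq$ and $r(s(0))=0$. Hence $\sigma=rs\iota_n:B\to G$ preserves the base point, and $p\sigma=\rho_n\iota_n=\id_B$. Thus $B$ is a retract of $G$ in $\cV_*$.
\end{proof}

\section{The structure of pointed varieties}\label{sect pointed}

Throughout this section $\cW$ is a pointed variety which fulfills (P), and all algebras belong to $\cW$. We write $0$ for the one-element algebra and for the constant homomorphisms. Coproducts are denoted by $\amalg$. For $T=T_1\amalg\cdots\amalg T_m$ we let $\iota_j:T_j\to T$ be the injections, and $[x_1,\ldots,x_m]:T\to A$ the homomorphism with restrictions $x_j:T_j\to A$. We let $\pi_j:T\to T_j$ be the identity on $T_j$ and zero on the other summands.

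For a subset $B\subset A$, let $A/B$ be the quotient of $A$ by the least congruence which identifies all elements of $B$ with $0$. Corollary \ref{term condition} $(ii)$ gives, for homomorphisms $f,g:A\to C$,
\begin{equation}\label{dense}
A/B=0\ \ \&\ \ f|_B=g|_B\ \Longrightarrow\ f=g.
\end{equation}

\subsection{Decomposition into simple algebras}

\begin{lem}\label{noetherian}
Every congruence of a finitely generated algebra is finitely generated. In particular, finitely generated algebras are finitely presented and their congruences satisfy the ascending chain condition.
\end{lem}

\begin{proof}
Let $A$ be generated by $a_1,\ldots,a_n$ and let $\theta$ be a congruence of $A$. Let $s$ be a section of $q:A\to A/\theta$. The pairs $(a_i,sq(a_i))$ generate a congruence $\theta'\subset\theta$. Modulo $\theta'$, every $a\in A$ is congruent to $sq(a)$, which only depends upon the $\theta$-class of $a$. Hence $\theta'=\theta$.
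\end{proof}

Let $P$ be finitely generated. By Lemma \ref{noetherian}, a choice of generators identifies $\Hom(P,A)$ with the set of solutions in $A$ of a finite system of equations. Composition with a fixed homomorphism $Q\to P$, for $Q$ finitely generated, is then given by terms. This allows us to apply \eqref{rect} to formulas whose variables range over such sets of homomorphisms.

\begin{lem}\label{summand}
Let $A$ be finitely generated and let the subalgebra $B\subset A$ be a retract of $A$. Then $A\simeq B\amalg A/B$.
\end{lem}

\begin{proof}
Let $r:A\to B$ be a retraction. A section of $A\to A/B$ identifies $A/B$ with a subalgebra $C\subset A$. The quotient map becomes a homomorphism $\pi:A\to C$ with $\pi|_B=0$ and $\pi|_C=\id_C$. Both $B$ and $C$ are finitely generated. Put $T=B\amalg C$ and consider, for $\beta\in\Hom(B,T)$ and $\gamma\in\Hom(C,T)$, the primitive positive condition
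$$
\phi(\beta,\gamma):\qquad \exists\,\alpha\in\Hom(A,T),\quad \alpha|_B=\beta,\quad \alpha|_C=\gamma.
$$
Taking $\alpha=\gamma\pi$ shows that $\phi(0,\gamma)$ holds for every $\gamma$. Taking $\alpha=\iota_1r$ shows that $\phi(\iota_1,\gamma_1)$ holds for $\gamma_1=\iota_1r|_C$. From $\phi(0,\gamma_1)$, $\phi(0,\iota_2)$ and $\phi(\iota_1,\gamma_1)$ one obtains $\phi(\iota_1,\iota_2)$ by \eqref{rect}.

This means that the canonical map $j:T\to A$ has a left inverse $\alpha$. The endomorphism $j\alpha$ is the identity on $B\cup C$, and $A/(B\cup C)=0$. Hence $j\alpha=\id_A$ by \eqref{dense}.
\end{proof}

An algebra is \emph{simple} if it has exactly two congruences.

\begin{prop}\label{decomposition}
Every finitely generated algebra is a finite coproduct of finitely generated simple algebras.
\end{prop}

\begin{proof}
Assume that $A$ is a counterexample. By the ascending chain condition we may replace $A$ by a quotient, and assume that the statement holds for all proper quotients of $A$. One has $A\neq0$, since $0$ is the empty coproduct. By the chain condition again, $A$ has a simple quotient. A section identifies this quotient with a retract $S\subset A$. Lemma \ref{summand} gives $A\simeq S\amalg A/S$, where $A/S$ is a proper quotient. This is a contradiction.
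\end{proof}

\subsection{Separation and Schur's lemma}

Let $S$ be a simple algebra generated by a tuple $s=(s_1,\ldots,s_l)$. Choose a section of the corresponding surjection from the free algebra on $l$ generators onto $S$, and let $e=(e_1,\ldots,e_l)$ be terms representing the image of $s$. Then $e(s)=s$. Moreover, for every algebra $A$ and every $c\in A^l$, the tuple $e(c)$ is the image of $s$ under a homomorphism $S\to A$.

\begin{lem}\label{separation}
Let $u\neq u'$ be elements of $S$. There is an $l$-tuple $p$ of unary polynomials of $S$ such that exactly one of the tuples $e(p(u))$ and $e(p(u'))$ is zero.
\end{lem}

\begin{proof}
Set $u\equiv u'$ when $e(p(u))=0\Leftrightarrow e(p(u'))=0$ for all $p$. This is a congruence of $S$. If it were the total congruence, the vanishing of $e(c)$ would be unaffected by changing any one entry of $c\in S^l$. This is impossible, since $e(0)=0$ and $e(s)=s\neq0$. Thus $\equiv$ is the equality relation.
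\end{proof}

The first step of the next proof follows the idea, due to Bass \cite{Bass}, of deriving a chain condition from the projectivity of a direct limit.

\begin{prop}\label{schur}
Every non-zero homomorphism between finitely generated simple algebras is an isomorphism.
\end{prop}

\begin{proof}
Such a homomorphism is injective, since its source is simple. It is therefore enough to show that a finitely generated simple algebra $S$ has no subalgebras other than $0$ and $S$.

We first prove that an injective endomorphism of $S$ is surjective. Otherwise its iteration yields a strictly increasing chain $S_0\subset S_1\subset\cdots$ of copies of $S$. The union $C$ of this chain is simple and countably generated, but not finitely generated. Let $q:F\to C$ be a surjection from a free algebra, with a section $\sigma$, and let $c\in C$ be non-zero. Let $X$ be a finite set of free generators in which $\sigma(c)$ can be expressed. Let $h$ be the endomorphism of $F$ which fixes $X$ and sends the other generators to $0$. Then $qh\sigma$ fixes $c$. Since $C/\{c\}=0$, one gets $qh\sigma=\id_C$ by \eqref{dense}. Hence $C$ is generated by the finite set $q(X)$, a contradiction.

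Now let $B\subset S$ be a subalgebra containing an element $b\neq0$. By Lemma \ref{separation} there are a tuple of terms $t$ and a tuple $c$ in $S$ such that $e(t(b,c))\neq e(t(0,c))$. By Corollary \ref{term condition} $(i)$ we may replace $c$ by $0$, and we obtain
$$
e(t(b,0))\neq e(t(0,0))=0.
$$
The entries of $t(b,0)$ lie in $B$. Thus $e(t(b,0))$ defines a non-zero homomorphism $S\to B$. Viewed as an endomorphism of $S$ it is injective, hence surjective, and $B=S$.
\end{proof}

\subsection{Homomorphisms as matrices}

\begin{lem}\label{components}
Let $T_1,\ldots,T_m$ be finitely generated. Then the map
$$
(\pi_1,\ldots,\pi_m):T_1\amalg\cdots\amalg T_m\to T_1\times\cdots\times T_m
$$
is injective.
\end{lem}

\begin{proof}
By induction it suffices to treat $m=2$. Let $u,u'\in T=T_1\amalg T_2$ have the same image. For $x\in\Hom(T_1,T)$ and $y\in\Hom(T_2,T)$, let $\phi(x,y)$ be the equation $[x,y](u)=[x,y](u')$. Since $[x,0]=x\pi_1$ and $[0,y]=y\pi_2$, it holds at $(0,0)$, $(0,\iota_2)$ and $(\iota_1,0)$. By \eqref{rect} it holds at $(\iota_1,\iota_2)$, \ie $u=u'$.
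\end{proof}

Thus a homomorphism $\tau$ into such a coproduct is determined by its \emph{components} $\tau_j=\pi_j\tau$. In particular, $\tau$ factors through the coproduct of those $T_j$ for which $\tau_j\neq0$. We write $S^{\amalg m}$ for the coproduct of $m$ copies of $S$.

\begin{prop}\label{dichotomy}
Let $S$ be a finitely generated simple algebra and $E=\End(S)$. One of the following two cases occurs.\newline
$(a)$~For each $m$, the homomorphisms $S\to S^{\amalg m}$ are $0,\iota_1,\ldots,\iota_m$.\newline
$(b)$~$E$ is a division ring and each set $\Hom(S,A)$ is a right $E$-vector space, the action being composition. The components give a bijection $\Hom(S,S^{\amalg m})\to E^m$, and
\begin{equation}\label{matrix rule}
[x_1,\ldots,x_m]\,\tau=\sum_j x_j\tau_j
\qquad\forall\, x_j\in\Hom(S,A),\ \tau\in\Hom(S,S^{\amalg m}).
\end{equation}
\end{prop}

\begin{proof}
Assume first that some homomorphism $S\to S^{\amalg m}$ has two non-zero components. These are invertible by Proposition \ref{schur}. Composing with their inverses on the two corresponding summands, and with $0$ on the others, we obtain $\delta:S\to S\amalg S$ with both components equal to $1=\id_S$. Define
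$$
x+y:=[x,y]\,\delta\qquad\forall x,y\in\Hom(S,A).
$$
Then $x+0=x=0+x$, and $f(x+y)=fx+fy$ for every homomorphism $f:A\to A'$.

It follows that, for any $\tau_1,\ldots,\tau_m\in E$, the sum $\sum\iota_j\tau_j$ has components $\tau_j$, whatever the order and the bracketing. By Lemma \ref{components} it is the unique homomorphism with these components. In particular
$$
\iota_1+\iota_2=\iota_2+\iota_1,\qquad
(\iota_1+\iota_2)+\iota_3=\iota_1+(\iota_2+\iota_3),\qquad
\delta g=\iota_1g+\iota_2g\quad\forall g\in E.
$$
Composing on the left with $[x,y]$ or $[x,y,w]$, one sees that the addition is commutative and associative and that $(x+y)g=xg+yg$. In the same way one obtains \eqref{matrix rule}.

It remains to find additive inverses. The primitive positive condition $\exists w\in E,\ x+w=y$ holds for $(x,y)=(0,1)$, $(0,0)$ and $(1,1)$. By \eqref{rect} it holds for $(1,0)$. Thus $E$ is a ring, and a division ring by Proposition \ref{schur}. This is case $(b)$.

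Assume now that every homomorphism $S\to S^{\amalg m}$ has at most one non-zero component. It is then of the form $\iota_jg$ with $g\in E$, and we must prove that every automorphism $g$ of $S$ is the identity.

Let $F_1$ be the free algebra on one generator. By Proposition \ref{decomposition}, the free algebra $F_1^{\amalg k}$ is a coproduct of simple algebras, each contained in one of the $k$ summands. By Proposition \ref{schur} and our assumption, a homomorphism from $S$ to this coproduct has at most one non-zero component. It therefore factors through one of the summands $F_1$.

Let $t(x,y)$ be an $l$-tuple of terms, where $x$ is a variable and $y$ is a tuple of variables. The tuple $e(t(x,y))$ defines a homomorphism from $S$ to the free algebra on $x,y$. By the above, either it does not depend upon $x$, or it is a tuple of terms in $x$ alone. Let $p(u)=t(u,c)$ for a tuple $c$ in $S$. In the first case $e(p(g(u)))=e(p(u))$, and in the second case $e(p(g(u)))=g(e(p(u)))$. In both cases $e(p(g(u)))$ and $e(p(u))$ vanish simultaneously. Lemma \ref{separation} gives $g(u)=u$ for all $u\in S$. This is case $(a)$.
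\end{proof}

\subsection{The clone of a pointed variety}

\begin{thm}\label{pointed theorem}
Let $\cW$ be a pointed variety which fulfills {\rm (P)}. Then $\Clo(\cW)\simeq C_1\times\cdots\times C_k$ for some $k\geq0$, where each $C_i$ is the clone of $\Set_*^{[n_i]}$ or the clone of left $M_{n_i}(D_i)$-modules, for a division ring $D_i$.
\end{thm}

\begin{proof}
By Proposition \ref{decomposition}, the free algebra on one generator has the form
$$
F_1=S_1^{\amalg n_1}\amalg\cdots\amalg S_k^{\amalg n_k},
$$
with pairwise non-isomorphic finitely generated simple algebras $S_i$. For each algebra $A$ this gives a bijection
\begin{equation}\label{coordinates}
A=\Hom(F_1,A)=\prod_{i=1}^k\Hom(S_i,A)^{n_i}.
\end{equation}
If $S_i$ falls in case $(a)$ of Proposition \ref{dichotomy}, let $C_i$ be the clone of $\Set_*^{[n_i]}$. Otherwise let $C_i$ be the clone of the $n_i$-th matrix power of the variety of left vector spaces over $D_i=\End(S_i)^{\rm op}$. The clone $\prod C_i$ acts on the right hand side of \eqref{coordinates}.

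An element of $\Clo_m(\cW)$ is a homomorphism $F_1\to F_1^{\amalg m}$, and it acts on $A^m=\Hom(F_1^{\amalg m},A)$ by composition. Such a homomorphism is an arbitrary choice, for each $i$, of $n_i$ homomorphisms $S_i\to F_1^{\amalg m}$. By Proposition \ref{schur} and Lemma \ref{components}, each of these factors uniquely through $S_i^{\amalg mn_i}$. By Proposition \ref{dichotomy}, their choice amounts exactly to that of an $m$-ary element of $C_i$.

We have thus obtained, in each arity, a bijection from $\prod C_i$ to $\Clo(\cW)$ under which corresponding elements act in the same way on every algebra. Since elements of $\Clo(\cW)$ are determined by their actions, this bijection preserves variables and substitution.
\end{proof}

\section{Removing the base point}\label{sect unpointed}

In this section $\cV$ is an arbitrary variety which fulfills (P). By Proposition \ref{pointing} $(i)$, every algebra of $\cV$ underlies an algebra of $\cV_*$. Hence the natural map $\Clo(\cV)\to\Clo(\cV_*)$ is injective, and we regard it as an inclusion. Every operation of $\cV_*$ has the form $t(x_1,\ldots,x_m,0)$, where $t$ is a term of $\cV$. We first show that $\Clo(\cV)$ is determined inside $\Clo(\cV_*)$ by its unary part, and then we list the possible unary parts.

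\subsection{Restriction to the diagonal}

For an operation $\tau$ we let $\tau^\Delta(x)=\tau(x,\ldots,x)$. The operation $\tau$ is called \emph{idempotent} if $\tau^\Delta(x)=x$.

\begin{lem}\label{diagonal}
An operation $\tau\in\Clo(\cV_*)$ belongs to $\Clo(\cV)$ if and only if $\tau^\Delta$ does. In particular, all idempotent operations of $\cV_*$ belong to $\Clo(\cV)$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Conversely, write $\tau=t(x_1,\ldots,x_m,0)$ and assume that $\tau^\Delta=u$, where $t$ and $u$ are terms of $\cV$. Let $A\in\cV$ and let $o,o'\in A$ be idempotent elements. Both $(A,o)$ and $(A,o')$ belong to $\cV_*$, so that
$$
t(a,\ldots,a,o)=u(a)=t(a,\ldots,a,o')\qquad\forall a\in A.
$$
By Corollary \ref{term condition} $(i)$ one has $t(a_1,\ldots,a_m,o)=t(a_1,\ldots,a_m,o')$ for all $a_j\in A$. Take $o'=z(a_1)$, with $z$ as in Proposition \ref{pointing}. This gives $\tau=t(x_1,\ldots,x_m,z(x_1))\in\Clo(\cV)$.
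\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(i)\Rightarrow(ii)$ is clear, and $(iii)\Rightarrow(i)$ follows from Proposition \ref{examples split}. Assume $(ii)$. By Proposition \ref{pointing} and Theorem \ref{pointed theorem}, we can write
$$
\Clo(\cV_*)=C_1\times\cdots\times C_k.
$$
If $k=0$ then $\cV$ is trivial, so we assume $k\geq1$.

Let $M=\Clo_1(\cV)$ and let $M_i$ be its projection to $C_i$. Let $d(x_1,\ldots,x_k)$ be the operation whose component in $C_i$ is the variable $x_i$. It is idempotent, so it belongs to $\Clo(\cV)$. Substituting elements of $M$ in $d$ shows that $M=\prod M_i$. Lemma \ref{diagonal} now gives
$$
\Clo(\cV)=C'_1\times\cdots\times C'_k,\qquad C'_i=\{\tau\in C_i\mid \tau^\Delta\in M_i\}.
$$
The set $M_i$ is a monoid under composition, and it is stable under the idempotent operations of $C_i$. Moreover every operation of $C_i$ has the form $t(x_1,\ldots,x_m,0)$ with $t\in C'_i$. We determine $C'_i$ in the two possible cases.

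Suppose that $C_i$ is the clone of left modules over $R_i=M_{n_i}(D_i)$. Then $M_i$ is a subset of $R_i$ which contains $1$ and is stable under left linear combinations with coefficients of sum $1$. For $\mu,\mu'\in M_i$ and $r,r'\in R_i$ one has
$$
1-\big(r(1-\mu)+r'(1-\mu')\big)=(1-r-r')\cdot1+r\mu+r'\mu'\in M_i.
$$
Thus $J_i=\{1-\mu\mid\mu\in M_i\}$ is a left ideal, and $C'_i$ is the clone of $\Aff(R_i,J_i)$.

Suppose that $C_i$ is the clone of $\Set_*^{[n]}$, and put $[n]=\{1,\ldots,n\}$. The unary operations of $C_i$ correspond to the maps $\sigma:[n]\to[n]\cup\{0\}$. The $l$-th coordinate of the value at $x=(x_1,\ldots,x_n)$ is $x_{\sigma(l)}$, where $x_0$ stands for the base point. The $n$-ary operation whose $l$-th coordinate is the $l$-th coordinate of its $l$-th argument is idempotent. Hence there are subsets $N_l\subset[n]\cup\{0\}$ such that
$$
M_i=\{\sigma\mid \sigma(l)\in N_l\ \ \forall l\in[n]\}.
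$$
Let $j,l\in[n]$. Choose a unary operation of $C_i$ whose $l$-th coordinate is $x_j$, and write it as $t(x,0)$ with $t\in C'_i$. The $l$-th coordinate of $t(x,y)$ must then be $x_j$, and the same holds for $t^\Delta\in M_i$. This shows that $[n]\subset N_l$ for every $l$. If $0\in N_l$ for some $l$, then composition with the operation $x\mapsto(x_l,\ldots,x_l)$ shows that $0$ belongs to all the sets $N_{l'}$. Thus $M_i$ consists either of all maps $[n]\to[n]$, or of all maps $[n]\to[n]\cup\{0\}$. Accordingly $C'_i$ is the clone of $\Set^{[n]}$ or of $\Set_*^{[n]}$.

Finally, the product of the affine factors is $\Aff(\prod R_i,\prod J_i)$, and the ring $\prod R_i$ is semisimple. This proves $(iii)$.
\end{proof}

\section{Consequences and sharpness}\label{sect consequences}

\subsection{Injective algebras and free algebras}

Theorem \ref{main} and Proposition \ref{examples split} immediately give the following statement.

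\begin{cor}
If every algebra of a variety is projective, then every algebra of this variety is injective.
\end{cor}

\begin{rem}
{\rm Unlike the case of modules, the converse fails. Let $G$ be a non-trivial group and consider $G$-sets with a fixed base point. One retracts onto a subalgebra by sending its complement to the base point, so all algebras are injective. However the surjection $G\cup\{0\}\to\{1,0\}$ which collapses $G$ to a fixed point has no section.}
\end{rem}

We next indicate how the theorem of Givant \cite{Givant} for varieties follows from Theorem \ref{main}.

\begin{cor}[Givant]
A non-trivial variety in which every algebra is free is term equivalent to the variety of sets, of pointed sets, of vector spaces over a division ring, or of affine spaces over a division ring.
\end{cor}

\begin{proof}
The one-element algebra is free, of rank $0$ or $1$. In the first case the variety is pointed, and we let $F$ be the free algebra of rank $1$. In the second case all operations are idempotent, and we let $F$ be the free algebra of rank $2$. In both cases $F$ is a quotient of every non-trivial free algebra. A non-trivial variety of the form \eqref{normal form} contains a simple algebra, so $F$ is simple.

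Each non-trivial factor of \eqref{normal form} contributes a non-trivial direct factor of $F$, hence there is only one. The variety $\Set^{[n]}$ is never pointed, and is idempotent only for $n=1$. For $\Set_*^{[n]}$ one has $F=X^n$ with $|X|=n+1$, which is simple only for $n=1$. The variety $\Aff(R,J)$ is pointed only for $J=R$ and idempotent only for $J=0$. In both of these cases the congruences of $F$ correspond to the left ideals of $R$, so $R$ is a division ring.
\end{proof}

\subsection{Optimality of the bound $\aleph_1$}

The uncountable set $K$ in the proof of Theorem \ref{rect intro} cannot be avoided.

\begin{example}\label{boolean}
In the variety of Boolean rings, not necessarily with unit, every countably generated algebra is projective, but not every algebra is projective.
\end{example}

\begin{proof}
Let $f:A\to B$ be a surjection of Boolean rings, with $B$ countably generated and hence countable. Adjoining units gives a surjection $A\oplus\F_2\to B\oplus\F_2$ of Boolean algebras. It has a section, because every countable Boolean algebra with $0\neq1$ is projective \cite{Halmos}. The inverse image of $B$ is $A$, so this section restricts to a section of $f$.

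On the other hand, in $\F_2$ the equation $xy=x$ holds for $(x,y)=(0,1)$, $(0,0)$ and $(1,1)$, and fails for $(1,0)$. Thus \eqref{rect} does not hold. By Theorem \ref{rect intro}, some Boolean ring with at most $\aleph_1$ generators is not projective.
\end{proof}

\end{document}
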